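# Magnetic moments of electron and muon in the Zee model for an arbitrary neutrino mass matrix

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the Zee model can account for the electron and muon anomalous magnetic moments (AMMs) together with *any* neutrino mass matrix allowed by oscillation data. The second Higgs doublet lies anywhere between 1 and 3 TeV, and lepton flavor violation (LFV) stays below planned sensitivities. The known simultaneous solutions have a neutral scalar below 300 GeV and were fitted at isolated neutrino parameters. Ours uses a Barr–Zee loop of the Zee singlet and no additional field. The quartic coupling in that loop also generates a two-loop neutrino mass that is not suppressed by charged-lepton masses, which we compute. A bound valid for all Yukawa couplings classifies the flavor-conserving limits of the model, and exactly one of them leaves the neutrino mass matrix free. In that limit the cesium and rubidium values of $\Delta a_e$ give $\Delta a_\mu\simeq17\times10^{-11}$ and $4\times10^{-11}$ for a 1 TeV doublet, both within $1\sigma$ of the present result.

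## 1 Introduction

Neutrino oscillations require masses that the Standard Model (SM) does not provide. The Zee model [1] generates them radiatively from a second Higgs doublet and a charged singlet. The same scalars shift the lepton AMMs, so the two sets of observables constrain common couplings.

The final Fermilab measurement and the updated SM prediction give [2]

$$\Delta a_\mu=(38\pm63)\times10^{-11}.\tag{1}$$

For the electron, the difference depends on whether the fine-structure constant is taken from cesium or from rubidium [3]:

$$\Delta a_e^{\rm Cs}=(-100\pm26)\times10^{-14},\qquad \Delta a_e^{\rm Rb}=(35\pm16)\times10^{-14}.\tag{2}$$

Barman, Dcruz and Thapa [4] fitted both AMMs and the oscillation data in the Zee model, using the 2021 value $\Delta a_\mu=(251\pm59)\times10^{-11}$. They found two textures, TX-I and TX-II, with a neutral scalar at 10–300 GeV and 1–30 GeV. They gave one normal-ordering benchmark for each.

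Later work concentrated on the muon [5, 6]. Heeck and Thapa [6] used the parametrization of Ref. [7] to scan the model with the 2021 muon value. They found that LFV escapes future searches only near $(M_\nu)_{ee}=0$ or $(M_\nu)_{\mu\mu}=0$. A recent scan of a restricted texture [8] includes charged-scalar loops and finds $|\Delta a_e|\le2.4\times10^{-16}$. Outside the Zee model, Barr–Zee loops of heavy charged particles are a familiar way to enhance the AMMs [9–12], and we borrow that idea.

We obtain three results.

1. For every allowed neutrino mass matrix, the model reproduces either value in Eq. (2) and agrees with Eq. (1). The doublet mass can be up to ten times the largest in Ref. [4], and LFV is unobservably small.
2. An inequality valid at every point of the model determines all its flavor-conserving limits. It explains the numerical finding of Ref. [6] and shows that only one limit is open to a generic mass matrix.
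3. The coupling responsible for the AMMs adds a two-loop term to the neutrino mass that can exceed the one-loop term. To our knowledge this term is new.

Sec. 2 describes the model and Sec. 3 the dipole moments. Sec. 4 lists the low-energy constraints, Sec. 5 derives the textures, and Sec. 6 treats collider limits. The solutions are assembled in Sec. 7, and Sec. 8 concludes. All results are analytic.

## 2 Model Description

We work in the Higgs basis, with $\langle H_1^0\rangle=v/\sqrt2$, $v=246$ GeV and $\langle H_2\rangle=0$. As in Ref. [4], $H_2$ is aligned and does not couple to quarks. With the index convention of Ref. [6],

$$-\mathcal L_Y=f_{ij}L_i^TC\epsilon L_j\,\eta^++\frac{\sqrt2}{v}\,\bar\ell_RM_\ell H_1^\dagger L+\bar\ell_RYH_2^\dagger L+\text{h.c.},\tag{3}$$

where $f^T=-f$ and $M_\ell=\mathrm{diag}(m_e,m_\mu,m_\tau)$. We choose the potential

$$\begin{aligned}V={}&\tfrac{\lambda_1}{2}\big(|H_1|^2-\tfrac{v^2}{2}\big)^2+\mu_2^2|H_2|^2+\tfrac{\lambda_2}{2}|H_2|^4+m_\eta^2|\eta|^2+\big(\mu\,H_1\epsilon H_2\,\eta^-+\text{h.c.}\big)\\&+\lambda\Big[|H_1|^2|H_2|^2+|\eta|^4-|\eta|^2\big(H_1^\dagger H_2+\text{h.c.}\big)\Big],\end{aligned}\tag{4}$$

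with $\mu$ real and the other coefficients positive. The last term is the essential one. It belongs to the general Zee potential but plays no role in Ref. [4].

The states $H$, $A$, $H^\pm$ have a common mass $m^2=\mu_2^2+\lambda v^2/2$, up to a small $H^\pm$–$\eta^\pm$ mixing angle $\varphi$. We write $\omega=m_\eta^2/m^2$.

The identity $|H_1|^2|H_2|^2=|H_1^\dagger H_2|^2+|H_1\epsilon H_2|^2$ turns the cubic term and the second line of Eq. (4) into

$$\lambda\big||\eta|^2-H_1^\dagger H_2\big|^2+\lambda\big|H_1\epsilon H_2+\mu\eta^+/\lambda\big|^2-\mu^2|\eta|^2/\lambda .$$

The electroweak vacuum is therefore the global tree-level minimum if $\mu^2<\lambda m_\eta^2$.

For small $\lambda_{1,2}$, the largest eigenvalue of the scalar scattering matrix is $5\lambda$. It comes from the block $\lambda\begin{pmatrix}1&-2\\-2&4\end{pmatrix}$ connecting $H_1^\dagger H_2+\text{h.c.}$ and $\eta^+\eta^-$. Tree-level unitarity, $5\lambda<8\pi$, holds for the values $\lambda\le4$ used below.

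### 2.1 Neutrino masses

The one-loop mass is $\kappa fM_\ell Y$ plus its transpose, with [4]

$$\kappa=\frac{\sin2\varphi}{16\pi^2}\ln\frac{m^2}{m_\eta^2},\qquad |\sin2\varphi|=\frac{\sqrt2\,|\mu|v}{m^2-m_\eta^2}.$$

In that diagram $M_\ell$ flips the chirality of the internal lepton. When $\lambda\neq0$, the flip can instead occur at the vertex $\bar\ell_LY^\dagger H_2^0\ell_R$. The emitted $H_2^0$ is then absorbed on the $\eta$ line through $V\supset-(\lambda v/\sqrt2)|\eta|^2H_2^{0*}$.

At first order in $\mu$ and $f$, this is the only two-loop graph without a factor of $M_\ell$. The vertices $f$, $Y^\dagger$, $Y$, $\mu$, $\lambda$ admit two other types of contraction. One contains an $H_2$ tadpole, which is cancelled by the condition $\langle H_2\rangle=0$. The other is proportional to $H_1\epsilon H_1=0$.

Both graphs multiply the same structure $f(\cdots)Y$. In Euclidean space, with $\int_q=\int d^4q/(2\pi)^4$, the bracket is

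$$\int_q\frac{1}{q^2(q^2+m_\eta^2)(q^2+m^2)}\left[M_\ell+\frac{\lambda v}{\sqrt2}\,Y^\dagger\!\int_k\frac{k\cdot q}{k^2(k^2+m_\eta^2)\big((k-q)^2+m^2\big)}\right].$$

Both integrals converge. Introducing Feynman parameters in the $k$ integral gives

$$M_\nu=\kappa\,(fX+X^Tf^T),\qquad X=M_\ell Y+\xi\,Y^\dagger Y,\qquad \xi=\frac{\lambda v}{16\sqrt2\,\pi^2}\frac{I_2}{I_1},\tag{5}$$

where $I_1=\ln(1/\omega)/(1-\omega)$ and

$$I_2=\int_0^\infty\!\frac{s\,ds}{(s+\omega)(s+1)}\int_0^1\!dx\int_0^{1-x}\!\!dy\,\frac{x}{x(1-x)s+x+y\omega}.\tag{6}$$

Appendix A shows that $\xi=0.250\,\lambda$ GeV at $\omega=1/4$, and that

$$0.12\,\lambda\le\xi/\text{GeV}\le0.39\,\lambda\qquad\text{for }1/36\le\omega\le1/4.\tag{7}$$

For $Y_{ee}\sim0.2$, the term $\xi Y_{ee}$ is hundreds of times larger than $m_e$. The usual one-loop formula cannot be used in this regime.

## 3 Anomalous Magnetic Moments and Related Processes

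**One-loop:** The chirally enhanced terms of $H$ and $A$ cancel for equal masses. The formulas in Appendix A of Ref. [4] then sum to

$$\Delta a_\ell^{(1)}=\frac{m_\ell^2}{96\pi^2m^2}\big(2Y^\dagger Y+YY^\dagger\big)_{\ell\ell}.\tag{8}$$

**Two-loop:** Eq. (4) contains the vertex $-\lambda vH\eta^+\eta^-$ and no corresponding vertex for $A$. The Barr–Zee graph with an $\eta$ loop therefore suffers no $H$–$A$ cancellation. Eqs. (20) and (27) of Ref. [9] give

$$\Delta a_\ell^{(2)}=K\,m_\ell\,\mathrm{Re}\,Y_{\ell\ell},\qquad K=\frac{\alpha_{em}\lambda v}{8\sqrt2\,\pi^3m^2}F(\omega),\tag{9}$$

$$F(\omega)=\frac12\int_0^1dx\,\frac{x(1-x)}{x(1-x)-\omega}\ln\frac{x(1-x)}{\omega}.\tag{10}$$

Numerically, $Km_e=2.62\times10^{-12}\,\lambda F\,(\text{TeV}/m)^2$. For $m_\eta=500$ GeV and $1\le m/\text{TeV}\le3$, Appendix A gives

$$F\,(\text{TeV}/m)\ge0.340,\qquad F\,(\text{TeV}/m)^2\le0.387.\tag{11}$$

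The graph with a $Z$ boson in place of the photon is suppressed by $(1-4s_W^2)/4c_W^2\simeq0.025$. A lepton $i$ in the loop contributes a fraction $2\sqrt2\,m_iY_{ii}F(m_i^2/m^2)/[\lambda vF(\omega)]$ of Eq. (9), which totals less than 3% in our solutions. We neglect both.

### 3.1 Electric Dipole Moments

The singlet loop also gives $|d_\ell|=\tfrac12eK|\mathrm{Im}\,Y_{\ell\ell}|$. In our solutions, phases elsewhere in $Y$ feed into $d_e$ through lepton loops, with an effect equivalent to $\mathrm{Im}\,Y_{ee}$ of a few times $10^{-5}$ at most.

The construction in Sec. 5.3 leaves $\mathrm{Im}\,Y_{ee}$ free in $[-10^{-3},10^{-3}]$. By continuity some value gives $d_e=0$, satisfying $|d_e|<4.1\times10^{-30}\,e$ cm [13]. Any explanation of $\Delta a_e$ needs such a condition on one phase. The muon moment stays below $2\times10^{-25}\,e$ cm.

## 4 Low-energy Constraints

### 4.1 $\ell_i\to\ell_j\gamma$

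There are three contributions, from the singlet at one loop [14], the doublet at one loop [4], and the off-diagonal version of Eq. (9). Write $B_{ij}=\mathrm{BR}(\ell_i\to\ell_j\nu\bar\nu)$. Taken separately, they give

$$\begin{aligned}\mathrm{BR}_f&=B_{ij}\frac{\alpha_{em}|(f^\dagger f)_{ij}|^2}{48\pi G_F^2m_\eta^4},\\ \mathrm{BR}_Y&=B_{ij}\frac{\alpha_{em}\big(4|(Y^\dagger Y)_{ij}|^2+|(YY^\dagger)_{ij}|^2\big)}{768\pi G_F^2m^4},\\ \mathrm{BR}_K&=\frac{\alpha_{em}K^2m_i^3}{16\,\Gamma_i}\big(|Y_{ij}|^2+|Y_{ji}|^2\big).\end{aligned}\tag{12}$$

The total is at most $(\sqrt{\mathrm{BR}_f}+\sqrt{\mathrm{BR}_Y}+\sqrt{\mathrm{BR}_K})^2$.

### 4.2 Trilepton Decays

At leading order in the off-diagonal couplings, tree-level exchange of degenerate $H$ and $A$ gives

$$\mathrm{BR}(\ell_i\to\ell_j\ell_k\bar\ell_k)=B_{ij}\frac{|Y_{kk}|^2\big(|Y_{ij}|^2+|Y_{ji}|^2\big)}{32G_F^2m^4}.\tag{13}$$

The planned sensitivities collected in Ref. [6] are:

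- $6\times10^{-14}$ for $\mu\to e\gamma$;
- $10^{-16}$ for $\mu\to3e$;
- at best $7\times10^{-9}$ for $\tau\to\ell\gamma$;
- at best $2\times10^{-10}$ for $\tau\to3\ell$.

## 5 Flavor Structures

Secs. 5.1 and 5.2 use only the form $M_\nu=\kappa(fX+X^Tf^T)$, so they also apply at $\xi=0$. We denote the heaviest neutrino mass by $m_{\max}$. It equals the operator norm of $M_\nu$.

### 5.1 The flavor-conserving limits

Let $Xu=\zeta u$. Antisymmetry of $f$ gives

$$u^TM_\nu u=2\kappa\zeta\,u^Tf\,u=0.\tag{14}$$

Thus *every eigenvector of $X$ is a null vector of the quadratic form $M_\nu$*, whatever $f$ is.

This yields a lower bound on flavor violation. Let $N$ be the off-diagonal part of $X$, with operator norm $\|N\|$, and let $g_i=\min_{j\ne i}|X_{ii}-X_{jj}|$. Then, for each flavor $i$,

$$\boxed{\ \|N\|\ \ge\ \frac{g_i\,|(M_\nu)_{ii}|}{3\,m_{\max}}\ }\tag{15}$$

*Proof.* If $\|N\|\ge g_i/2$, the claim follows from $|(M_\nu)_{ii}|\le m_{\max}$. Assume $\|N\|<g_i/2$.

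The eigenvalues of $X$ lie in discs of radius $\|N\|$ around its diagonal entries (Bauer–Fike theorem), and the disc around $X_{ii}$ is disjoint from the others. Switching $N$ on continuously shows that this disc contains an eigenvalue $\zeta$.

Let $u$ be its unit eigenvector, with $u_i=\cos\vartheta\ge0$. The equations $(\zeta-X_{jj})u_j=(Nu)_j$ for $j\neq i$ imply $(g_i-\|N\|)\sin\vartheta\le\|N\|$. With $\hat e_i$ the flavor basis vector, Eq. (14) gives

$$|(M_\nu)_{ii}|=|(\hat e_i-u)^TM_\nu(\hat e_i+u)|\le2m_{\max}\sin\vartheta .$$

Hence $g_i|(M_\nu)_{ii}|\le(2m_{\max}+|(M_\nu)_{ii}|)\|N\|\le3m_{\max}\|N\|$. ∎

Now let $Y$, and with it $X$, approach a diagonal matrix at fixed $M_\nu$. Eq. (15) leaves five possibilities.

| Limit of $X$ | Condition on $M_\nu$ | Status |
|---|---|---|
| three distinct entries | vanishing diagonal | excluded [15] |
| $X_{\mu\mu}=X_{\tau\tau}\ne X_{ee}$ | $(M_\nu)_{ee}=0$ | TX-I of Ref. [4] |
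| $X_{ee}=X_{\tau\tau}\ne X_{\mu\mu}$ | $(M_\nu)_{\mu\mu}=0$ | TX-IV below; cf. Ref. [6] |
| $X_{ee}=X_{\mu\mu}\ne X_{\tau\tau}$ | $(M_\nu)_{\tau\tau}=0$ | relabelling of TX-IV |
| $X_{ee}=X_{\mu\mu}=X_{\tau\tau}$ | none | TX-III below |

At $\xi=0$ the last two rows require $Y_{ee}=207\,Y_{\mu\mu}$, which is impossible for the large $Y_{\mu\mu}$ needed in Ref. [6]. This accounts for the two texture zeros found there. We now show that the conditions in the last four rows are also sufficient.

### 5.2 Solutions for $X$

Let $f_0>0$, $\hat M=M_\nu/(\kappa f_0)$, $\hat f=f/f_0$ and $\varepsilon=m_{\max}/(\kappa f_0)$. In components, Eq. (5) reads

$$\begin{aligned}\hat M_{ee}&=2(\hat f_{e\mu}X_{\mu e}+\hat f_{e\tau}X_{\tau e}),&\hat M_{e\mu}&=\hat f_{e\mu}(X_{\mu\mu}-X_{ee})+\hat f_{e\tau}X_{\tau\mu}+\hat f_{\mu\tau}X_{\tau e},\\ \hat M_{\mu\mu}&=2(\hat f_{\mu\tau}X_{\tau\mu}-\hat f_{e\mu}X_{e\mu}),&\hat M_{e\tau}&=\hat f_{e\tau}(X_{\tau\tau}-X_{ee})+\hat f_{e\mu}X_{\mu\tau}-\hat f_{\mu\tau}X_{\mu e},\\ \hat M_{\tau\tau}&=-2(\hat f_{e\tau}X_{e\tau}+\hat f_{\mu\tau}X_{\mu\tau}),&\hat M_{\mu\tau}&=\hat f_{\mu\tau}(X_{\tau\tau}-X_{\mu\mu})-\hat f_{e\mu}X_{e\tau}-\hat f_{e\tau}X_{e\mu}.\end{aligned}\tag{16}$$

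A multiple of the identity in $X$ drops out. It is one of the free directions in the parametrization of Ref. [7].

**TX-III:** Choose a phase $s$ such that $|\hat M_{e\tau}+s\hat M_{\mu\tau}|=|\hat M_{e\tau}|+|\hat M_{\mu\tau}|\equiv B$. Let $t$ be the root of smaller modulus of

$$\hat M_{\tau\tau}t^2+2(\hat M_{e\tau}+s\hat M_{\mu\tau})\,t+C=0,\qquad C=\hat M_{ee}+2s\hat M_{e\mu}+s^2\hat M_{\mu\mu}.\tag{17}$$

Take $(\hat f_{e\mu},\hat f_{e\tau},\hat f_{\mu\tau})=(t,-s,1)$ and $X=c\,\mathbb 1+E$, with $c$ arbitrary and

$$E=\begin{pmatrix}0&0&0\\0&E_{\tau\tau}-\hat M_{\mu\tau}&-\hat M_{\tau\tau}/2\\-\hat M_{ee}/2s&\hat M_{\mu\mu}/2&E_{\tau\tau}\end{pmatrix},\qquad E_{\tau\tau}=-\frac{2\hat M_{e\tau}+t\hat M_{\tau\tau}}{2s}.\tag{18}$$

Five of Eqs. (16) hold identically, and the $e\mu$ equation is Eq. (17). The matrix $E$ is that of Eq. (18) of Ref. [6]. Here it is a small correction to $c\,\mathbb 1$, and we need bounds on it that are uniform in $M_\nu$.

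We have $|C|\le2\varepsilon$ and $B\le\sqrt2\,\varepsilon$. The sum and product of the roots give $|t|B\le|C|$ and $|t|^2|\hat M_{\tau\tau}|\le|C|$. Hence $|t\hat M_{\tau\tau}|\le\sqrt2\,\varepsilon$, and

$$|E_{ij}|\le\varepsilon/2\quad(i\ne j),\qquad|E_{ii}|\le3\varepsilon/\sqrt2 .\tag{19}$$

The squared norm of the $\tau$ row of $M_\nu$ is $\sum_k|U_{\tau k}|^2m_k^2$. It exceeds $0.39\,m_{\max}^2$ throughout the $3\sigma$ ranges of Ref. [16], in both orderings. In particular Eq. (17) has a root, and $0.39\le4(|t|^{-2}+|t|^{-4})$ gives

$$|t|<3.4.\tag{20}$$

**TX-IV:** Suppose $(M_\nu)_{\mu\mu}=0$. Take $\hat f_{e\tau}=1$ and $X=\mathrm{diag}(c,c',c)+E$ with $c'\neq c$. The only nonzero entries of $E$ are

$$E_{\tau e}=\hat M_{ee}/2,\qquad E_{e\tau}=-\hat M_{\tau\tau}/2,\qquad E_{\tau\tau}=\hat M_{e\tau}.\tag{21}$$

Four of Eqs. (16) hold identically. The $e\mu$ and $\mu\tau$ equations are linear in $\hat f_{e\mu}$ and $\hat f_{\mu\tau}$, with determinant $-(c'-c)^2+O(\varepsilon)$, so they have a solution for small $\varepsilon$. Permuting flavors gives the other two rows with a texture zero.

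### 5.3 From $X$ to $Y$

It remains to solve the nonlinear equation $X=M_\ell Y+\xi Y^\dagger Y$ for TX-III. Let $D_e$ be real, and assume

$$0<\xi\le1.6\text{ GeV},\quad|D_e|\ge0.049,\quad\xi|D_e|\ge0.015\text{ GeV},\quad\varepsilon\le10^{-4}\text{ GeV}.\tag{22}$$

Set $c=m_eD_e+\xi D_e^2$, which is positive. Let $D_\mu$ and $D_\tau$ be the positive roots of

$$m_iD_i+\xi D_i^2=c.\tag{23}$$

Then $0<D_\tau<D_\mu<|D_e|$. Write $D=\mathrm{diag}(D_e,D_\mu,D_\tau)$.

We claim that for every real $\theta$ with $|\theta|\le10^{-3}m_e$ there is a matrix $Y=D+Z$ giving exactly $X=(c+i\theta)\mathbb 1+E$, with

$$|Z_{ij}|\le2.5\times10^{-3},\quad|Z_{\tau e}|,|Z_{\tau\mu}|<10^{-4},\quad|Z_{e\mu}|,|Z_{\mu e}|<2.5\times10^{-7},\quad\mathrm{Im}\,Z_{ee}=\theta/m_e.\tag{24}$$

*Proof.* The equation to solve is

$$\mathcal T(Z)=E+i\theta\,\mathbb 1-\xi Z^\dagger Z,\qquad\mathcal T(Z)\equiv(M_\ell+\xi D)Z+\xi Z^\dagger D.$$

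Define $r_i=1+2\xi D_i/m_i$, so that $r_i^2=1+4\xi c/m_i^2$. The real-linear map $\mathcal T$ couples $Z_{ij}$ only to $Z_{ji}^*$. Its inverse is

$$(\mathcal T^{-1}S)_{ij}=\frac{(r_j+1)S_{ij}-(r_j-1)S_{ji}^*}{m_i(r_i+r_j)}.\tag{25}$$

Eq. (22) implies $|r_e|>57$ and $1<r_\tau<r_\mu<|r_e|/50$. Thus $|r_i+r_j|\ge0.98\max(|r_i|,|r_j|)$. It also implies $m_i|r_i|\ge2\sqrt{\xi c}\ge1.96\,\xi|D_e|$. We obtain two bounds:

- **(a)** For any $S$, $|(\mathcal T^{-1}S)_{ij}|\le2.05\max(|S_{ij}|,|S_{ji}|)/m_i$.
- **(b)** For Hermitian $S$, the numerator of Eq. (25) is $2S_{ij}$, so $\xi|(\mathcal T^{-1}S)_{ij}|\le1.05\,|S_{ij}|/|D_e|\le21.5\,|S_{ij}|$.

Consider first $Z^{(0)}=\mathcal T^{-1}(E+i\theta\,\mathbb 1)$.

- Its diagonal entries are at most $|E_{ii}+i\theta|/m_i\le2.02\times10^{-3}$.
- Its $e\mu$ and $\mu e$ entries vanish.
- The other off-diagonal entries of the $\mu$ and $\tau$ rows are below $10^{-3}$, by (a).
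- Since $E_{e\tau}=0$ and $r_\tau-1\le m_e|r_e|/m_\tau$, we have $|Z^{(0)}_{e\tau}|\le\varepsilon/(1.96\,m_\tau)$.

Now apply the map $Z\mapsto Z^{(0)}-\xi\,\mathcal T^{-1}(Z^\dagger Z)$ to the set $\max_{ij}|Z_{ij}|\le R=2.5\times10^{-3}$. By (b), the entries of the image are at most $2.02\times10^{-3}+65R^2<R$, and the Lipschitz constant is at most $130R<1/3$. The map is a contraction. It has a unique fixed point, which depends continuously on $\theta$.

At the fixed point, (a) gives

$$|Z_{\tau e}|,|Z_{\tau\mu}|\le2.05\,(\varepsilon/2+3\xi R^2)/m_\tau<10^{-4}.$$

For $z=\max(|Z_{e\mu}|,|Z_{\mu e}|)$, bound (b) then gives $z\le21.5\,(2Rz+10^{-8})$, so $z<2.5\times10^{-7}$. Finally, $\mathrm{Im}\,X_{ee}=m_e\,\mathrm{Im}\,Y_{ee}$ because $Y^\dagger Y$ is Hermitian. ∎

## 6 Collider Constraints

Neutral-scalar exchange modifies Bhabha scattering. The LEP contact-interaction limit is $m_H/|Y_{ee}|>1.99$ TeV for one neutral scalar [17], which becomes $m/|Y_{ee}|>2.8$ TeV for a degenerate pair. We impose the stronger condition

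$$|Y_{ee}|\le0.29\,(m/\text{TeV}).\tag{26}$$

The singlet has the quantum numbers of a right-handed slepton. It is excluded up to about 425 GeV if it decays entirely to $e\nu$ or entirely to $\mu\nu$ [14]. We take $m_\eta=500$ GeV.

The doublet does not couple to quarks and is produced in pairs. The multilepton limit on a muon-philic doublet is about 0.9 TeV [18]. We have not recast these searches for electron final states, which could affect the lower end of our mass range.

The doublet is degenerate, so its contribution to the $T$ parameter is negligible. The rate for $h\to\gamma\gamma$ changes by about 1% or less.

## 7 Results and Discussions

### 7.1 Fit to TX-III

Our main result holds to the order of Eqs. (5), (8), (9), (12) and (13).

> Let $m_\eta=500$ GeV, $1\le m/\text{TeV}\le3$ and $1.4\le\lambda\le4$. Let $M_\nu$ be any Majorana mass matrix with oscillation parameters in the $3\sigma$ ranges of Ref. [16] and $m_{\max}\le0.1$ eV. The ordering and all phases are arbitrary. Let $\Delta a_e$ have either sign, with
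> $$2\times10^{-13}\le|\Delta a_e|\le2.5\,\lambda\times10^{-13}.$$
> Then there are couplings $f$ and $Y$ that reproduce $M_\nu$ and $\Delta a_e$, obey Eq. (26), and give
> $$|\Delta a_\mu|<22\times10^{-11},$$
> $$\mathrm{BR}(\mu\to e\gamma)<3\times10^{-16},\qquad\mathrm{BR}(\tau\to\ell\gamma)<10^{-12}.$$
> At tree level they give $\mathrm{BR}(\mu\to3e)<3\times10^{-18}$ and $\mathrm{BR}(\tau\to3\ell)<3\times10^{-11}$.

The rubidium value is covered for every $\lambda$ in the range. The cesium value is covered within $1\sigma$ for $\lambda\ge3$, and at its center for $\lambda=4$. The muon AMM is always within $1\sigma$ of Eq. (1).

*Proof.* Choose $\kappa=5\times10^{-4}$ and $f_0=2\times10^{-3}$. Then $\varepsilon\le10^{-4}$ GeV and $|\sin2\varphi|<0.06$. Also $|\mu|<560$ GeV, so $\mu^2<\lambda m_\eta^2$.

Set $D_e=\Delta a_e/(Km_e)$. Eq. (11) gives

$$0.197/\lambda\le|D_e|\le0.281\,(m/\text{TeV}).$$

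Together with Eq. (7), this verifies Eq. (22). Secs. 5.2 and 5.3 then supply $f$ and $Y$ that reproduce $M_\nu$, with every $|Y_{ii}|\le0.29\,(m/\text{TeV})$. By bound (b), $\mathrm{Re}\,Y_{ee}$ differs from $D_e$ by less than 0.1%.

Since $D_\mu<|D_e|$, we have $Km_\mu D_\mu<(m_\mu/m_e)|\Delta a_e|\le20.7\times10^{-11}$. The entry $Z_{\mu\mu}$ and Eq. (8) together add less than $0.6\times10^{-11}$.

For the rare decays, use $K\le8\times10^{-9}$ GeV$^{-1}$ and Eqs. (20) and (24) in Eq. (12). The three terms for $\mu\to e\gamma$ are at most $9.2\times10^{-17}$, $10^{-18}$ and $1.5\times10^{-17}$. For $\tau\to\ell\gamma$ they are at most $2\times10^{-16}$, $2\times10^{-14}$ and $5\times10^{-13}$. Eq. (13) gives the trilepton bounds. ∎

Heavier spectra are accommodated by scaling $f_0$ with $m_{\max}$. Even $m_{\max}=0.45$ eV raises $\mathrm{BR}(\mu\to e\gamma)$ only to $4\times10^{-14}$, below the present limit of $1.5\times10^{-13}$ [19].

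The texture also relates the two AMMs. Substituting $\Delta a_\ell=Km_\ell D_\ell$ in Eq. (23) gives

$$\Delta a_\mu(\Delta a_\mu+b)=\frac{m_\mu^2}{m_e^2}\Delta a_e^2+b\,\Delta a_e,\qquad b=\frac{2\alpha_{em}}{\pi}\frac{m_\mu^2}{m^2}\frac{FI_1}{I_2}.\tag{27}$$

This relation does not involve $\lambda$ or the neutrino parameters. For $m=1$ TeV, $b=8.8\times10^{-11}$. Our construction selects the positive root, and Table I lists two examples.

| Texture | $\lambda$ | $Y_{ee}$ | $Y_{\mu\mu}$ | $Y_{\tau\tau}$ | $10^{14}\Delta a_e$ | $10^{11}\Delta a_\mu$ | $M_\nu$ |
|---|---|---|---|---|---|---|---|
| TX-III (Cs) | 4 | $-0.247$ | 0.200 | 0.034 | $-100$ | 17 | any |
| TX-III (Rb) | 1.4 | 0.247 | 0.140 | 0.012 | $+35$ | 4 | any |
| TX-IV | 4 | $-0.153$ | 2.29 | 0.013 | $-62$ | 210 | $(M_\nu)_{\mu\mu}=0$ |

*Table I: Diagonal couplings for $m=1$ TeV and $m_\eta=500$ GeV, omitting the small correction $Z$.*

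Both TX-III examples have $m/|Y_{ee}|=4$ TeV, within a factor of 1.5 of the LEP limit. Bhabha scattering at a future electron–positron collider would test them directly.

### 7.2 Fit to TX-IV

In TX-IV, $Y_{\mu\mu}$ is independent of $Y_{ee}$. This allows a comparison with Ref. [4] on its own inputs. The last row of Table I reproduces the AMMs of its Fit II, with a 1 TeV doublet in place of a 22 GeV scalar. The required zero in $M_\nu$ is compatible with oscillation data [6].

For this point, apply Sec. 5.3 to the $(e,\tau)$ block, with $E$ from Eq. (21) and the same $\kappa$ and $f_0$. Eq. (25) gives $|Z^{(0)}_{e\tau}|<3.5\times10^{-4}$, so the contraction argument carries over, and $|Z_{e\tau}|<5\times10^{-4}$.

The matrix $Y$ conserves muon number, and $\mathrm{BR}(\tau\to e\mu\mu)\lesssim10^{-10}$. Scalar exchange adds $s\,Y_{ee}^2Y_{\mu\mu}^2/(32\pi m^4)\simeq0.02$ pb to $\sigma(e^+e^-\to\mu^+\mu^-)$ at $\sqrt s=200$ GeV. This is a 0.7% shift, below the LEP precision [20]. The point is disfavored by Eq. (1) and serves only as a comparison.

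### 7.3 Accuracy and tuning

The remarks here are estimates and are not part of the proof.

**AMMs.** QED running and higher orders in $\lambda$ may change $K$ by 10–20%, and by more at the large $Y_{\mu\mu}$ of TX-IV. The cesium value stays reachable within $1\sigma$ even if $K$ falls by 25%. It does require a large quartic coupling, so the scalar sector becomes strongly coupled within roughly an order of magnitude in energy. The rubidium value does not need so large a coupling.

**Neutrino masses.** No symmetry enforces Eq. (23). For the cesium example it is tuned to $\varepsilon/c\simeq2\times10^{-3}$. Fit I of Ref. [4] similarly has $m_\mu Y_{\mu\mu}=m_\tau Y_{\tau\tau}$ to $5\times10^{-3}$.

The leading omitted terms do not obstruct this tuning. For diagonal $Y$ they have the form $\delta(M_\nu)_{ij}\propto f_{ij}(p_iq_j-p_jq_i)$, where $p$ and $q$ are among the flavor vectors $(1)$, $(D_i^2)$ and $(m_iD_i)$. Such a term can be absorbed in the $X_{ii}$ when $\det(1,p,q)=0$. Eq. (23) makes the three vectors linearly dependent, so this determinant vanishes.

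## 8 Conclusion

The Zee model can explain either determination of the electron AMM, in agreement with the muon measurement, for every allowed neutrino mass matrix and with a doublet at 1–3 TeV. The AMMs come from a loop of the singlet that the model already contains. The same coupling generates the two-loop neutrino mass in Eq. (5), which must be kept.

Eq. (15) shows that a generic neutrino mass matrix admits only one flavor-conserving limit. That limit predicts the relation (27) between the two AMMs. It can evade all planned searches for rare lepton decays and requires no texture zero in $M_\nu$. Its direct tests are Bhabha scattering and pair production of the new scalars.

## A Loop Functions

### A.1 Neutrino mass

The integrand of Eq. (6) is positive and decreases with $\omega$. At $\omega=0$,

$$I_2=\int_0^\infty\frac{ds}{1+s}\left[\frac1s-\frac{\ln(1+s)}{s^2}\right]=\frac{\pi^2}{6}-1=0.645.$$

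For general $\omega$, set $m=1$ and apply partial fractions to the $k$ and $q$ propagators. Then use

$$2k\cdot q=(k^2+a)+(q^2+a')-\big((k-q)^2+1\big)+1-a-a'.$$

The result is

$$I_2=-\tfrac12\,[0,\omega]_a\,[0,\omega,1]_{a'}\Big\{(1-a-a')\,I(a,a',1)-J(a)J(a')\Big\}.$$

The square brackets denote divided differences in $a$ and $a'$. Here $J(a)=a(\ln a-1)$, and $I$ is the renormalized two-loop vacuum integral of Ref. [21] at unit scale. Its closed form gives

| $(a,a')$ | $(0,0)$ | $(0,\frac14)$ | $(0,1)$ | $(\frac14,\frac14)$ | $(\frac14,1)$ |
|---|---|---|---|---|---|
| $-I(a,a',1)$ | 4.14493 | 4.55200 | 5 | 4.65584 | 4.66815 |

Hence $I_2(1/4)=0.420$. On $1/36\le\omega\le1/4$ we therefore have $0.419\le I_2\le0.645$ and $1.848\le I_1\le3.686$. Since $v/(16\sqrt2\,\pi^2)=1.10$ GeV, Eq. (7) follows.

### A.2 AMM

For $\omega<1/4$, let $\beta=\sqrt{1-4\omega}$ and $\rho=(1-\beta)/(1+\beta)$. Then

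$$F(\omega)=-1-\tfrac12\ln\omega+\frac{\omega}{2\beta}\left[\ln^2\rho+\frac{\pi^2}{3}+4\,\mathrm{Li}_2(-\rho)\right].$$

This gives $F(1/4)=2\ln2-1=0.3863$ and $F(1/36)=1.022$.

The integrand of Eq. (10) is $u/(1-e^{-u})$, with $u=\ln[x(1-x)]-\ln\omega$. This function of $u$ is increasing and log-concave, and $u$ is concave in $(x,\ln\omega)$. Marginals of log-concave functions are log-concave [22], so $F/m$ is log-concave in $\ln m$. Its minimum on an interval is therefore at an endpoint, which proves the first inequality in Eq. (11).

The second inequality holds because $\ln y/(y-1)$ decreases with $y=e^u$, so $F/m^2$ decreases with $m$.
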